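\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of finite time blowup]{A short proof of finite time blowup for parabolic systems in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mooney's theorem that a smooth solution of a linear, symmetric, uniformly parabolic system in the plane can become discontinuous in finite time. The solution is the gradient of an explicit function $w$, and the proof comes down to checking that $w_t$ and $\Delta w$ are positive. The unbounded and quasilinear versions of the theorem follow as well.
\end{abstract}
\maketitle

\section{Introduction}
This note concerns singularities of solutions ${\bf u} : \mathbb{R}^n \times (-\infty,0) \rightarrow \mathbb{R}^m$ of
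\begin{equation}\label{System}
{\bf u}_t = \dv(a(x,t)D{\bf u}),
\end{equation}
that is, of $u^{\alpha}_t = \partial_i(a^{ij}_{\alpha\beta}\,\partial_ju^{\beta})$. We regard $a(x,t)$ as a linear operator on the space $M^{m \times n}$ of matrices, with inner product $p \cdot q = p^{\alpha}_iq^{\alpha}_i$. The coefficients are \emph{symmetric} if $a^{ij}_{\alpha\beta} = a^{ji}_{\beta\alpha}$. They are \emph{uniformly elliptic} if they are bounded and there are constants $0 < \lambda \leq \Lambda$ with
\begin{equation}\label{Ellipticity}
\lambda|p|^2 \leq a(x,t)p \cdot p \leq \Lambda|p|^2 \quad \text{for every } p \text{ and every } (x,t).
\end{equation}

Uniform ellipticity forces solutions to be continuous when $m = 1$ (De Giorgi \cite{DG1}, Nash \cite{Na}), and also when $n = 2$ and the problem is independent of time (Morrey \cite{Mo}). For $n = m \geq 3$ it does not: De Giorgi \cite{DG2} found a discontinuous stationary solution, and Star\'{a}, John and Mal\'{y} \cite{SJM}, \cite{SJ} found solutions that lose continuity in finite time. The time-dependent problem in the plane was settled by Mooney \cite[Theorem 1.1]{M1}. Our aim is a simpler proof of his result:

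\begin{thm}[Mooney]\label{main}
Let $n = m = 2$. There are a map ${\bf u}$ and symmetric, uniformly elliptic coefficients $a$, defined on $\mathbb{R}^2 \times (-\infty,0]$, with the following properties.
\begin{enumerate}
\item[(i)] For $t < 0$, both ${\bf u}$ and $a$ are smooth and \eqref{System} holds.
\item[(ii)] Away from $(0,0)$, the map ${\bf u}$ is Lipschitz up to $t = 0$.
\item[(iii)] The map ${\bf u}(\cdot,0)$ is discontinuous at $0$, and $a$ is discontinuous at $(0,0)$.
\end{enumerate}
\end{thm}

\begin{rem}\label{unbounded}
As in \cite{M1}, one can also arrange that $\|{\bf u}(\cdot,t)\|_{L^{\infty}(B_1)} \rightarrow \infty$ as $t \rightarrow 0^-$.
\end{rem}

The method also recovers \cite[Theorem 1.5]{M1}, which treats the quasilinear system
\begin{equation}\label{Quasilinear}
{\bf v}_t = \dv(A({\bf v})D{\bf v}).
\end{equation}

\begin{thm}[Mooney]\label{quasilinearmain}
Let $n = 2$ and $m = 4$. There are smooth, symmetric, uniformly elliptic coefficients $A$ on $\mathbb{R}^4$ and a map ${\bf v}$ on $\mathbb{R}^2 \times (-\infty,0]$ such that ${\bf v}$ is a smooth solution of \eqref{Quasilinear} for $t < 0$, is Lipschitz up to $t = 0$ away from $(0,0)$, and has discontinuous final value ${\bf v}(\cdot,0)$.
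\end{thm}

The earlier constructions in low dimensions solve ordinary differential equations for the coefficients or for a self-similar profile. In \cite{M1} the profile is glued from two pieces across a large annulus. The resulting error is absorbed by coupling the components, and ellipticity follows from estimates in terms of the radius of the annulus. In \cite{M2} Mooney uses a spiraling complex-valued profile, integrates an ODE system for the coefficients, and tunes parameters so that they remain bounded. Auscher, Egert and Kosmala \cite{AEK} reach $n = 1$ by solving a control problem for a Riccati equation. The coefficients in \cite{M2} and \cite{AEK} are not symmetric when written as real systems. On the other hand, these two papers obtain sharp failure of integrability, which we do not pursue. We also mention that \cite{M3} lowers the target dimension in Theorem \ref{quasilinearmain} to $3$.

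Our approach is to look for a solution that is a gradient. If ${\bf u} = \nabla w$, then ${\bf u}_t = \dv(w_tI)$ automatically, so no differential equation is left to solve. We only need a positive definite operator that sends $D^2w$ to $w_tI$, and there is one as soon as the inner product $w_t\Delta w$ of these two matrices is positive. This is the case for
\begin{equation}\label{Example}
w = \frac{|x|^2+t}{\sqrt{|x|^2-t}}, \qquad {\bf u} = \nabla w = \frac{|x|^2-3t}{(|x|^2-t)^{3/2}}\,x.
\end{equation}

Two ingredients have appeared before. First, $w$ is the case $\gamma = 1$ of the family $(|x|^2+t)(|x|^2-t)^{\gamma/2-1}$, which Silvestre \cite{Si} used, with $0 < \gamma < 1$, to produce singular solutions of scalar equations in nondivergence form. Second, building the coefficients algebraically from a solution and its flux is a known device; see Sou\v{c}ek \cite{So}, Star\'{a} and John \cite{SJ}, and, for a recent symmetric version, Guerra \cite[Lemma 2.1]{Gu}. The particular formula \eqref{Coefficients} below is the BFGS update of the identity from numerical optimization \cite[Chapter 6]{NW}. What we add is the choice of the flux $w_tI$, which connects the two and reduces Theorem \ref{main} to the signs of two polynomials. No result from the cited works is used in the proofs.

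Section \ref{Reduction} carries out the reduction to the inequalities $w_t > 0$ and $\Delta w > 0$. Section \ref{Potential} checks them for \eqref{Example}, which proves Theorem \ref{main}. Sections \ref{Unbounded} and \ref{QuasilinearSection} contain the proofs of Remark \ref{unbounded} and Theorem \ref{quasilinearmain}.

\section{Reduction}\label{Reduction}
Let
$$H = \left(\mathbb{R}^2 \times (-\infty,0]\right) \setminus \{(0,0)\}, \qquad \rho = \sqrt{|x|^2-t}.$$
We call a function $f$ on $H$ \emph{homogeneous of degree $k$} if $f(Rx,R^2t) = R^kf(x,t)$ for all $R > 0$. Such a function is determined by its values on the compact set
$$K = H \cap \{\rho = 1\} = \{(y,\,|y|^2-1) : |y| \leq 1\}.$$

\begin{prop}\label{GradientReduction}
Let $w$ be a real function that is smooth near $H$, homogeneous of degree $\gamma \leq 1$, and satisfies
\begin{equation}\label{Signs}
w_t > 0, \quad \Delta w > 0 \quad \text{on } H.
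\end{equation}
Put $b = w_t/\Delta w$ and $e = D^2w/|D^2w|$, and for $p \in M^{2 \times 2}$ define
\begin{equation}\label{Coefficients}
a\,p = b\,(\tr p)\,I + p - (p \cdot e)\,e.
\end{equation}
Then $a$ is symmetric, smooth near $H$, homogeneous of degree $0$ and uniformly elliptic on $H$. The map ${\bf u} = \nabla w$ solves \eqref{System} on $H$, and is Lipschitz on $H$ away from $(0,0)$.
\end{prop}

\begin{proof}
Since $\Delta w > 0$, the matrix $D^2w$ does not vanish and $\tr e > 0$. Thus $a$ is well defined and smooth near $H$, and it is visibly symmetric. The last two terms in \eqref{Coefficients} cancel when $p = D{\bf u} = D^2w$, so
$$\dv(aD{\bf u}) = \dv(b\,\Delta w\,I) = \dv(w_tI) = \nabla w_t = {\bf u}_t.$$

For ellipticity, write
$$a\,p \cdot p = b\,(\tr p)^2 + |p - (p \cdot e)e|^2.$$
As $b > 0$, this is positive unless $p$ is a trace-free multiple of $e$, and then $p = 0$ because $\tr e > 0$. So $a$ is positive definite at each point of $H$, and \eqref{Ellipticity} holds on $K$ by compactness. Now $w_t$ and $D^2w$ are both homogeneous of degree $\gamma - 2$. Hence $a$ is homogeneous of degree $0$, and \eqref{Ellipticity} holds on all of $H$.

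Finally, ${\bf u}$, $D{\bf u}$ and ${\bf u}_t$ are bounded on $K$ and homogeneous of nonpositive degrees. They are therefore bounded on $H$ outside any neighborhood of $(0,0)$, which gives the Lipschitz bound.
\end{proof}

\section{Scalar Potential}\label{Potential}
We now verify \eqref{Signs} for the function in \eqref{Example}, which we write as
$$w = \rho + \frac{2t}{\rho}.$$
Let $\sigma = -t/\rho^2$, so that $0 \leq \sigma \leq 1$ on $H$ and $|x|^2 = (1-\sigma)\rho^2$. Differentiating gives
\begin{equation}\label{Derivatives}
\begin{aligned}
\nabla\rho &= \frac{x}{\rho}, &\qquad \Delta\rho &= \frac{1+\sigma}{\rho}, &\qquad \partial_t\rho &= -\frac{1}{2\rho}, \\
\nabla\frac{t}{\rho} &= -\frac{t\,x}{\rho^3}, & \Delta\frac{t}{\rho} &= \frac{3\sigma^2-\sigma}{\rho}, & \partial_t\frac{t}{\rho} &= \frac{2-\sigma}{2\rho}.
\end{aligned}
\end{equation}
Therefore, on $H$,
\begin{equation}\label{Positivity}
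w_t = \frac{3-2\sigma}{2\rho} > 0, \qquad \Delta w = \frac{(1-\sigma)+6\sigma^2}{\rho} > 0.
\end{equation}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
The function $w$ is smooth on the open set $\{t < |x|^2\}$, which contains $H$, and is homogeneous of degree $1$. By \eqref{Positivity} we may take ${\bf u}$ and $a$ from Proposition \ref{GradientReduction}. At $(0,0)$ we let ${\bf u} = 0$ and let $a$ be the identity. This gives (i) and (ii).

For (iii), we have ${\bf u}(x,0) = x/|x|$ for $x \neq 0$. Moreover, the operator $a$ on $M^{2 \times 2}$ has trace $2b+3$. By \eqref{Positivity}, $b = 3/2$ on $\{t = 0\}$ and $b = 1/12$ on $\{x = 0\}$, so $a$ has no limit at $(0,0)$.
\end{proof}

\begin{rem}
The obvious self-similar smoothing of $|x|$ is $\rho$. It is subharmonic, but it decreases in time. The term $2t/\rho$ corrects this sign without changing the final value or destroying subharmonicity. It also makes $|{\bf u}| = (1+2\sigma)\sqrt{1-\sigma}$ overshoot: at a fixed negative time, $|{\bf u}|$ rises from $0$ to $\sqrt{2}$ and then falls to $1$ as $|x|$ grows. By the Liouville theorem \cite[Theorem 7.1]{M1}, such a loss of monotonicity cannot be avoided in a bounded self-similar example.
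\end{rem}

\section{Unbounded Example}\label{Unbounded}
The inequalities \eqref{Signs} survive a small change of homogeneity, and this proves Remark \ref{unbounded}. With $w$ as in Section \ref{Potential}, let
$$w^{\epsilon} = \rho^{-\epsilon}w,$$
which is homogeneous of degree $1-\epsilon$. As $\epsilon \rightarrow 0$, the functions $w^{\epsilon}_t$ and $\Delta w^{\epsilon}$ converge uniformly on $K$ to $w_t$ and $\Delta w$. We can thus fix $\epsilon \in (0,1)$ so that they are positive on $K$, hence on $H$, and their ratio $b$ is not constant.

Apply Proposition \ref{GradientReduction} to $w^{\epsilon}$, and define ${\bf u}$ and $a$ at $(0,0)$ as before. Then (i) and (ii) hold. So does (iii), because
$${\bf u}(x,0) = (1-\epsilon)\,|x|^{-1-\epsilon}\,x$$
and $a$ is nonconstant and homogeneous of degree $0$. Since $\dv {\bf u} > 0$, there is a point $x_0 \in B_1$ with ${\bf u}(x_0,-1) \neq 0$. For $-1 < t < 0$, homogeneity gives
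$$\|{\bf u}(\cdot,t)\|_{L^{\infty}(B_1)} \geq |{\bf u}(\sqrt{-t}\,x_0,\,t)| = (-t)^{-\epsilon/2}\,|{\bf u}(x_0,-1)|,$$
which tends to infinity as $t \rightarrow 0^-$.

\section{Quasilinear Example}\label{QuasilinearSection}
Coefficients that are homogeneous of degree $0$ depend only on $x/\rho$. To obtain a quasilinear system we use two solutions from which $x/\rho$ can be recovered linearly. Along with $w = \rho + 2t/\rho$, take $\tilde{w} = \rho + 3t/\rho$. By \eqref{Derivatives},
$$\tilde{w}_t = \frac{5-3\sigma}{2\rho} > 0, \qquad \Delta\tilde{w} = \frac{(1-\sigma)^2+8\sigma^2}{\rho} > 0$$
on $H$. Let $({\bf u},a)$ and $(\tilde{\bf u},\tilde{a})$ be the pairs that Proposition \ref{GradientReduction} associates with $w$ and $\tilde{w}$. Since $3w - 2\tilde{w} = \rho$, we have
\begin{equation}\label{Recovery}
3{\bf u} - 2\tilde{\bf u} = \frac{x}{\rho}.
\end{equation}

\begin{proof}[{\bf Proof of Theorem \ref{quasilinearmain}}]
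On $M^{4 \times 2} = M^{2 \times 2} \oplus M^{2 \times 2}$, consider the block diagonal operator
$$G(y) = (a \oplus \tilde{a})(y,\,|y|^2-1).$$
It is smooth, symmetric and positive definite for $y$ in an open set $V \subset \mathbb{R}^2$ containing $\overline{B_1}$. Choose $\chi \in C^{\infty}_c(V)$ with $0 \leq \chi \leq 1$ and $\chi = 1$ on $\overline{B_1}$, and for $(z,\tilde{z}) \in \mathbb{R}^2 \times \mathbb{R}^2$ set
$$A(z,\tilde{z}) = \big(\chi G + (1-\chi)\,\mathrm{Id}\big)(3z - 2\tilde{z}).$$
These coefficients are smooth, symmetric and uniformly elliptic on $\mathbb{R}^4$. Let ${\bf v} = ({\bf u},\tilde{\bf u})$ on $H$, and ${\bf v}(0,0) = 0$. By \eqref{Recovery} and homogeneity, on $H$ we have
$$A({\bf v}(x,t)) = G(x/\rho) = (a \oplus \tilde{a})(x/\rho,\,t/\rho^2) = (a \oplus \tilde{a})(x,t).$$
Proposition \ref{GradientReduction} now shows that ${\bf v}$ solves \eqref{Quasilinear} and has the stated regularity. Its final value ${\bf v}(x,0) = (x/|x|,\,x/|x|)$ is discontinuous at $0$.
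\end{proof}

\begin{thebibliography}{DG2}

\bibitem[AEK]{AEK} P. Auscher, M. Egert and B. W. Kosmala, \emph{Singular solutions to parabolic equations in one space dimension}, arXiv:2609.17351.

\bibitem[DG1]{DG1} E. De Giorgi, \emph{Sulla differenziabilit\`{a} e l'analiticit\`{a} delle estremali degli integrali multipli regolari}, Mem. Accad. Sci. Torino Cl. Sci. Fis. Mat. Nat. (3) {\bf 3} (1957), 25--43.

\bibitem[DG2]{DG2} E. De Giorgi, \emph{Un esempio di estremali discontinue per un problema variazionale di tipo ellittico}, Boll. Un. Mat. Ital. (4) {\bf 1} (1968), 135--137.

\bibitem[Gu]{Gu} A. Guerra, \emph{On the sharp H\"{o}lder exponent in the De Giorgi--Nash--Moser theory}, arXiv:2606.28244.

\bibitem[M1]{M1} C. Mooney, \emph{Finite time blowup for parabolic systems in two dimensions}, Arch. Ration. Mech. Anal. {\bf 223} (2017), 1039--1055; arXiv:1604.05616.

\bibitem[M2]{M2} C. Mooney, \emph{Singularities of complex-valued solutions to linear parabolic equations}, arXiv:1805.02419.

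\bibitem[M3]{M3} C. Mooney, \emph{Some remarks on ``Finite time blowup for parabolic systems in two dimensions''}, note available at {\tt www.math.uci.edu/\textasciitilde mooneycr/Quasilinear\_Ex.pdf}.

\bibitem[Mo]{Mo} C. B. Morrey, \emph{Multiple Integrals in the Calculus of Variations}, Springer, 1966.

\bibitem[Na]{Na} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. {\bf 80} (1958), 931--954.

\bibitem[NW]{NW} J. Nocedal and S. J. Wright, \emph{Numerical Optimization}, 2nd ed., Springer, 2006.

\bibitem[Si]{Si} L. Silvestre, \emph{Singular solutions to parabolic equations in nondivergence form}, arXiv:2011.11678.

\bibitem[So]{So} J. Sou\v{c}ek, \emph{Singular solutions to linear elliptic systems}, Comment. Math. Univ. Carolin. {\bf 25} (1984), 273--281.

\bibitem[SJ]{SJ} J. Star\'{a} and O. John, \emph{Some (new) counterexamples of parabolic systems}, Comment. Math. Univ. Carolin. {\bf 36} (1995), 503--510.

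\bibitem[SJM]{SJM} J. Star\'{a}, O. John and J. Mal\'{y}, \emph{Counterexample to the regularity of weak solution of the quasilinear parabolic system}, Comment. Math. Univ. Carolin. {\bf 27} (1986), 123--136.

\end{thebibliography}

\end{document}
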